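# Mediated interactions between moving polarons at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau interaction between polarons is well understood at weak coupling and, for fermionic polarons, at zero momentum. We determine it for moving polarons at arbitrary coupling. We first show within Landau theory that its forward limit for fermionic polarons is fixed by the dispersion of a single polaron. In a three-dimensional superfluid this limit is repulsive at all subsonic velocities. In a Fermi gas it contains a backflow term, which at unitarity is twice the retardation correction. We then use the Bethe ansatz to obtain the interaction for any two momenta in integrable one-dimensional mixtures, for both statistics of the impurities and of the medium. We prove that fermionic polarons inside a Fermi sea repel at every coupling, whereas in a Bose gas at every coupling there are momenta at which they attract. The rule that quantum statistics fixes the sign of the interaction is thus exact in the first medium and fails in the second.

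## I. Introduction

An impurity in a quantum gas forms a polaron, and two polarons interact through the medium that dresses them. Paredes, Bruun, and Camacho-Guardian [1] organised their account of this interaction around a second order formula [2] and the sign rule that follows from it: fermionic polarons repel and bosonic polarons attract. Experiment confirms the rule at moderate coupling but deviates from it near resonance [3]. Strong coupling and strongly correlated media are both left as open problems in Ref. [1].

The established non-perturbative results concern polarons at rest. The interaction between two fermionic Fermi polarons is fixed by the number of atoms in their dressing clouds [4–6], and its dependence on the constraint imposed on the medium has recently been clarified [7]. Quantum Monte Carlo calculations find that the momentum averaged interaction stays repulsive near resonance [8]. The momentum dependence at strong coupling has mainly been treated with ladder-type approximations [3,9]. In one dimension (1D), Recher and Kohler studied it by the Bethe ansatz for repulsive Fermi polarons and reported an attraction between co-moving ones [10], a conclusion that we correct below.

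Here we obtain the momentum dependence without expanding in the coupling. The main results are the forward interactions in Eqs. (7) and (10), the complete 1D interaction in Eqs. (20) and (26), and the counterexample to the sign rule in Eq. (32). The three-dimensional (3D) results rest on the regularity assumptions of Landau theory, which we state. The 1D results follow from the Bethe equations alone.

Section II defines the interaction, and Sec. III treats forward scattering in 3D. The 1D solution is derived in Sec. IV and applied to Fermi and Bose media in Secs. V and VI. Section VII compares the two impurity statistics, and Sec. VIII concludes.

## II. The Landau interaction

Consider impurities of mass $M$ in a Galilean invariant medium at zero temperature, with $\hbar=1$. The medium has particle mass $m$, density $n$, and chemical potential $\mu$. The Landau interaction is

$$
f(\mathbf p_1,\mathbf p_2)=\lim_{\mathcal V\to\infty}\mathcal V\,[E(\mathbf p_1,\mathbf p_2)-E(\mathbf p_1)-E(\mathbf p_2)+E_0].\tag{1}
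$$

The energies refer to two, one, and no polarons in a periodic volume $\mathcal V$, with the same number of medium particles and no imposed flow. We write $f_F$ and $f_B$ for fermionic and bosonic impurities. To second order in the impurity-medium coupling $g$ [1,2],

$$
f_{F}=-f_B=-g^2\chi(\mathbf p_1-\mathbf p_2,\ \varepsilon_{\mathbf p_1}-\varepsilon_{\mathbf p_2}),\tag{2}
$$

where $\chi$ is the density response function of the medium.

From the exact energy $\varepsilon_{\mathbf p}(n)$ of a single polaron we define

$$
\mathbf u=\frac{\partial\varepsilon_{\mathbf p}}{\partial\mathbf p},\qquad g_p=\frac{\partial\varepsilon_{\mathbf p}}{\partial n},\qquad \mathbf b=\mathbf p-M\mathbf u .\tag{3}
$$

These are the velocity, a renormalised coupling, and the momentum carried by the dressing cloud, which we call the backflow.

In a medium flowing with velocity $\mathbf w$, a Galilean transformation gives the polaron energy $\varepsilon_{\mathbf p-M\mathbf w}+\mathbf p\cdot\mathbf w-Mw^2/2$. A weak, slowly varying disturbance therefore shifts this energy by

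$$
\delta\varepsilon=g_p\,\delta n+\mathbf b\cdot\mathbf w\tag{4}
$$

at any coupling. This argument is familiar from $^3$He in liquid $^4$He [11,12].

## III. Forward scattering in 3D

Let $\mathbf p_{1,2}=\mathbf p\pm\mathbf q/2$ with $q\to0$. The interaction is the real part of a direct amplitude plus (bosons) or minus (fermions) an exchange amplitude. We split each amplitude into the exchange $V$ of one long-wavelength phonon or particle-hole pair, with fully dressed vertices, and a remainder $\Gamma$.

As in the derivation of Landau's forward scattering sum rule [12], we assume that the polaron is a well-defined excitation and that $\Gamma$ is continuous when all external momenta approach $\mathbf p$. This excludes a two-polaron resonance at threshold. The assumption agrees with power counting, since the most singular remainder is the iteration $\int d^3k\,V^2/(k^2-q^2/4)$, whose non-analytic part is $O(q)$. In two dimensions the same integral is logarithmic, and we make no claim there.

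The direct amplitude transfers exactly zero momentum. It contains no $V$, because the uniform state of the medium is held fixed in Eq. (1). The exchange amplitude transfers momentum $\mathbf q$ and energy $\mathbf u\cdot\mathbf q$. Hence

$$
f_F\to-\mathrm{Re}\,V(\mathbf q,\mathbf u\cdot\mathbf q),\qquad f_B\to2\,\mathrm{Re}\,\Gamma-f_F .\tag{5}
$$

For fermions the unknown short-distance physics cancels, and it remains to calculate $V$.

### A. Fermi gas as the medium

In an ideal Fermi gas, the vertex for a long-wavelength particle-hole pair is $h(\hat{\mathbf k})=\delta\varepsilon_{\mathbf p}/\delta n_{\mathbf k}$, with $\mathbf k$ on the Fermi surface. Inserting $h^2$ in the Lindhard sum gives

$$
f_F=\mathcal N\,\mathrm P\Big\langle h^2\,\frac{x}{x-\sigma}\Big\rangle,\qquad x=\hat{\mathbf k}\cdot\hat{\mathbf q},\quad\sigma=\frac{\mathbf u\cdot\hat{\mathbf q}}{v_F}.\tag{6}
$$

Here $\mathcal N=3nm/k_F^2$ is the density of states, $v_F=k_F/m$, and $\mathrm P\langle\cdot\rangle$ is the principal value of the average over $\hat{\mathbf k}$. A moving Fermi polaron has a width of order $p^4$ [13], so an expansion to order $p^2$ is meaningful.

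Applying Eq. (4) to an inflated and to a displaced Fermi sphere gives $\langle h\rangle=g_p$ and $\mathcal Nk_F\langle h\hat{\mathbf k}\rangle=\mathbf b$. Thus $h=g_p+v_F\mathbf b\cdot\hat{\mathbf k}/n$, up to harmonics with $\ell\ge2$. These are $O(p^2)$ with zero mean and do not contribute at this order.

We now use $x/(x-\sigma)=1+\sigma/(x-\sigma)$ and $\mathrm P\langle1/(x-\sigma)\rangle=-\sigma+O(\sigma^3)$. Through order $p^2$,

$$
f_F=\mathcal Ng_p^2\Big[1-\frac{(\mathbf u\cdot\hat{\mathbf q})^2}{v_F^2}\Big]+\frac{2\mathcal Ng_p}{n}(\mathbf b\cdot\hat{\mathbf q})(\mathbf u\cdot\hat{\mathbf q})+\frac{b^2}{mn}.\tag{7}
$$

At $p=0$ this is the known result $(\Delta N)^2/\mathcal N$, where $\Delta N=-\mathcal Ng_0$ is the number of atoms in the cloud [4,5]. The last two terms cannot be obtained from Eq. (2) by replacing $g$ with $g_p$.

At unitarity with $M=m$, the polaron energy is $-0.62\,\epsilon_F+p^2/2m^*$ with $m^*\simeq1.2\,m$ [14]. Equation (7) then gives

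$$
\mathcal Nf_F\simeq0.38+\big[0.08-0.8\,(\hat{\mathbf p}\cdot\hat{\mathbf q})^2\big]\,p^2/k_F^2 .\tag{8}
$$

Backflow supplies two thirds of the anisotropic term, and retardation supplies the rest.

### B. Superfluid as the medium

Consider any superfluid whose only gapless mode is a phonon with velocity $v_s$. Examples are a condensate, liquid $^4$He, and a paired Fermi gas. A phonon has density amplitude $\delta n=\sqrt{nq/2mv_s}$, and the continuity equation gives $\mathbf w=\hat{\mathbf q}\,v_s\delta n/n$. By Eq. (4), the vertex and the exchange amplitude are

$$
\lambda_{\mathbf q}=\sqrt{\frac{nq}{2mv_s}}\Big(g_p+\frac{v_s}{n}\mathbf b\cdot\hat{\mathbf q}\Big),\qquad V=\frac{\lambda_{\mathbf q}^2}{\omega-v_sq}-\frac{\lambda_{-\mathbf q}^2}{\omega+v_sq}.\tag{9}
$$

Equation (5) then yields, for every stable polaron,

$$
f_F=\frac{n}{2mv_s}\sum_\pm\frac{(g_p\pm v_s\,\mathbf b\cdot\hat{\mathbf q}/n)^2}{v_s\mp\mathbf u\cdot\hat{\mathbf q}} .\tag{10}
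$$

No expansion in $p$, in $g$, or in the interactions within the medium has been made. Both terms are non-negative for $u<v_s$, so subsonic fermionic polarons cannot attract in the forward limit.

For $p_1=p_2$ we have $\hat{\mathbf q}\perp\mathbf p$, and Eq. (10) becomes $g_p^2\,\partial n/\partial\mu$. This extends the weak coupling value $g^2/g_b$ of Ref. [1], where $g_b$ is the boson-boson coupling.

## IV. Bethe ansatz in 1D

We now go beyond the forward limit in models that can be solved exactly.

### A. Two-polaron states

Take $N=nL$ medium particles and $N_a\le2$ impurities on a ring of length $L$, with $m=M=1/2$ and

$$
\hat H=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad g=2c .
$$

The contact term does not act between identical fermions. The medium is therefore either an ideal Fermi gas, for which we take $N$ odd, or a Lieb-Liniger gas [15] with $g_b=g$.

Let $\theta(x)=2\arctan(x/|c|)$. The Bethe equations of these mixtures [16–19] have the common logarithmic form

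$$
Lk_j+\tau\sum_l\theta(k_j-k_l)-\sum_\alpha\vartheta_\alpha(k_j)=2\pi I_j,\tag{11}
$$

$$
(1-s)L\Lambda_\alpha+\sum_j\vartheta_\alpha(k_j)-\sum_{\beta\ne\alpha}\psi(\Lambda_\alpha-\Lambda_\beta)=Lp_\alpha .\tag{12}
$$

There are $N+sN_a$ real roots $k_j$ and one rapidity $\Lambda_\alpha$ per impurity. The energy is $\sum_jk_j^2+(1-s)\sum_\alpha(\Lambda_\alpha^2-c^2/4)$. For fermionic impurities the entries are as follows.

| Medium | $\tau$ | $s$ | $\vartheta(k)$ | $\psi(x)$ |
|---|---|---|---|---|
| Fermi, $c>0$ | 0 | $1$ | $\theta(2\Lambda-2k)$ | $\theta(x)$ |
| Fermi, $c<0$ | 0 | $-1$ | $-\theta(2\Lambda-2k)$ | $\theta(x)$ |
| Bose, $c>0$ | 1 | $1$ | $\pi\,\mathrm{sgn}\Lambda-\theta(2\Lambda-2k)$ | $0$ |

For bosonic impurities, which we treat for $c>0$, one adds $2\arctan(c/x)$ to $\psi$. For $c<0$ each impurity carries the usual pair of roots $\Lambda\pm ic/2$, up to exponentially small corrections [19].

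The polaron states have consecutive $I_j$ placed symmetrically about zero. The labels $p_\alpha\in2\pi\mathbb Z/L$ add up to the total momentum. We take $|p_\alpha|<\pi n$ and $p_1\ne p_2$. In the Bose medium, $p=0$ is the limit $|\Lambda|\to\infty$. One impurity in the Fermi medium is McGuire's polaron [20].

### B. Interaction energy

We replace sums over $j$ by integrals with the midpoint rule, which has a relative error $O(L^{-2})$. In the energy, the leading coefficient of this error is that of the pure medium and cancels in Eq. (1). In Eq. (12), the error moves $\Lambda_\alpha$ by $O(L^{-2})$. Neither affects $f$.

With $\eta_\alpha=1/L$, Eq. (11) becomes

$$
z(k)=k+\tau\!\int_{Q_-}^{Q_+}\!\theta(k-y)\rho(y)\,dy-\sum_\alpha\eta_\alpha\vartheta_\alpha(k),\tag{13}
$$

where $\rho=z'/2\pi$ and $z(Q_\pm)=\pm\pi(n+\sum_\alpha s_\alpha\eta_\alpha)$. We keep $s_\alpha$ and $\vartheta_\alpha$ general for later use.

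Without impurities, $Q_\pm=\pm Q$, and unmarked integrals run over $[-Q,Q]$. Let $T$ be the operator with kernel $T(k-y)=\tau\theta'(k-y)/2\pi$ on this interval. Its norm is less than one, so $F^{\rm dr}=(1-T)^{-1}F$ is well defined and the solution of Eq. (13) is smooth in $\eta_\alpha$ near zero. We write $Z=1^{\rm dr}=2\pi\rho$ for the pure medium and $\xi=Z(Q)$.

To first order, impurity $\alpha$ changes $z$ by $2\pi\eta_\alpha S_\alpha(k)$. By the boundary condition, the number of roots it places beyond $\pm Q$ is

$$
\nu_{\alpha\pm}=s_\alpha/2\mp S_\alpha(\pm Q).\tag{14}
$$

It therefore changes any sum $\sum_jF(k_j)$ by

$$
\begin{aligned}\Delta_\alpha[F]&=\int FS_\alpha'\,dk+F(Q)\nu_{\alpha+}+F(-Q)\nu_{\alpha-}\\&=\tfrac12s_\alpha[F(Q)+F(-Q)]-\int F'S_\alpha\,dk .\end{aligned}\tag{15}
$$

Linearising Eq. (13) gives $2\pi S_\alpha(k)=\tau\Delta_\alpha[\theta(k-\cdot)]-\vartheta_\alpha(k)$, that is,

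$$
(1-T)S_\alpha=\frac{\tau s_\alpha}{4\pi}[\theta(k-Q)+\theta(k+Q)]-\frac{\vartheta_\alpha}{2\pi}.\tag{16}
$$

The dispersion of one polaron is given parametrically by

$$
p(\Lambda)=(1-s)\Lambda+\frac1{2\pi}\int\vartheta Z\,dk,\qquad\varepsilon(\Lambda)=\Delta[k^2]+(1-s)\Big(\Lambda^2-\frac{c^2}4\Big).\tag{17}
$$

The derivative $p_\Lambda=dp/d\Lambda$ never vanishes. For $c>0$ this is because $\vartheta'$ has a fixed sign, and for $c<0$ it is because $\int|\vartheta'|dk<2\pi$. For $c>0$, Eqs. (15)–(17) and the symmetry of $T$ give the velocity

$$
u=\frac{\int(2k)^{\rm dr}\,\vartheta'\,dk}{\int Z\,\vartheta'\,dk}.\tag{18}
$$

There are two contributions to $f$. The first arises at fixed rapidities. Consider $\mathcal F=\int_{Q_-}^{Q_+}(k^2-\mu)\rho\,dk$ as a function of independent variables $Q_\pm$ and $\eta_\alpha$. It is linear in $\eta_\alpha$. Differentiating the integral equation for $\rho$ gives

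$$
\partial\mathcal F/\partial Q_\pm=\pm e(Q_\pm)\rho(Q_\pm),\qquad e=(k^2-\mu)^{\rm dr},
$$

with the dressing taken on $[Q_-,Q_+]$.

In the pure medium $e(\pm Q)=0$, which also makes the function $e$ stationary under changes of $Q_\pm$. The only second order term in $\mathcal F$ is consequently

$$
\tfrac12e'(Q)\rho(Q)\sum_\pm(\delta Q_\pm)^2=\pi v_s\sum_\pm\Big(\sum_\alpha\eta_\alpha\nu_{\alpha\pm}\Big)^2,\tag{19}
$$

where $v_s=e'(Q)/\xi$ is the sound velocity and $e'=(2k)^{\rm dr}$. The energy density differs from $\mathcal F$ only by constant and linear terms in $\eta_\alpha$.

The second contribution comes from the shift of the rapidities. Put $G_{12}=\Delta_2[\vartheta_1]$ and $\psi_{12}=\psi(\Lambda_1-\Lambda_2)$. By Eq. (12), adding polaron 2 changes $p(\Lambda_1)$ by $(\psi_{12}-G_{12})/L$. The energy changes by $u_1$ times this amount, and likewise with 1 and 2 interchanged.

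Adding the cross term of Eq. (19), we obtain

$$
f=2\pi v_s(\nu_{1+}\nu_{2+}+\nu_{1-}\nu_{2-})-u_1(G_{12}-\psi_{12})-u_2(G_{21}-\psi_{21}).\tag{20}
$$

This holds for all couplings and momenta in each of the mixtures above. Its structure is that of the pseudoparticle $f$ functions of Carmelo and co-workers [21]. Our aim is to evaluate it for polarons and determine its sign.

### C. Forward limit

Insert $\vartheta_1=\tau\Delta_1[\theta]-2\pi S_1$ in $G_{12}$. The term with $\theta$ is antisymmetric in 1 and 2, so $G_{12}+G_{21}=-2\pi(\Delta_2[S_1]+\Delta_1[S_2])$. Equations (14) and (15) turn this into

$$
G_{12}+G_{21}=2\pi(\nu_{1+}\nu_{2+}-\nu_{1-}\nu_{2-}).\tag{21}
$$

Since $\psi$ is bounded and odd, its contribution $(u_1-u_2)\psi_{12}$ vanishes as $p_2\to p_1$. Hence

$$
f(p,p)=2\pi\sum_\pm(v_s\mp u)\,\nu_\pm^2 .\tag{22}
$$

To express $\nu_\pm$ through the dispersion, we apply Eqs. (19) and (21) to two auxiliary perturbations.

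The first is a boost, with $s=0$ and $\vartheta=2\pi$. It has $S=-Z$ and $\nu_\pm=\pm\xi$. It shifts all roots by $2\pi/L$ and costs the energy $4\pi^2n/L$, so Eq. (19) gives $v_s\xi^2=2\pi n$. With a polaron present, shifting the roots and $\Lambda$ together costs an additional $4\pi p/L$, and restoring $\Lambda$ subtracts $2\pi up_\Lambda/L$. Equations (19) and (21) then read

$$
v_s\xi(\nu_+-\nu_-)=2p-up_\Lambda,\qquad\xi(\nu_++\nu_-)=1-p_\Lambda .\tag{23}
$$

The second is the addition of a medium particle, with $s=1$ and $\vartheta=0$. Pairing it with the boost in Eq. (21) shows that it has $\nu_\pm=1/(2\xi)$. Pairing it with a polaron at fixed $p$ gives $g_p=(\pi/\xi)\sum_\pm(v_s\mp u)\nu_\pm$.

Combining this with Eq. (23) and $b=p-u/2$, we find

$$
(v_s\mp u)\nu_\pm=\frac{\xi}{2\pi}\Big(g_p\pm\frac{v_sb}{n}\Big).\tag{24}
$$

Such relations are known from the theory of edge singularities [22]. Inserting Eq. (24) in Eq. (22) gives precisely Eq. (10). The forward formula is thus confirmed in 1D at every coupling and momentum, without the assumptions of Sec. III.

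## V. Fermion-mediated interactions in 1D

In the Fermi medium $T=0$, $Q=k_F=\pi n$, and $v_s=v_F=2k_F$. For $k\ge k_F$ define

$$
\phi_{\alpha\pm}(k)=\pi-\theta(2k\mp2\Lambda_\alpha),\qquad J_{12}^\pm=\int_{k_F}^\infty\phi_{2\pm}\,|\phi_{1\pm}'|\,dk .\tag{25}
$$

Each $\phi$ is positive and decreases to zero. It follows that $J^\pm_{12}>0$ and $J_{12}^\pm+J_{21}^\pm=\phi_{1\pm}(k_F)\phi_{2\pm}(k_F)$.

Equation (16) gives $S=-\vartheta/2\pi$ and $\nu_\pm=s\phi_\pm(k_F)/2\pi$. For either sign of $c$, Eq. (15) becomes

$$
2\pi G_{12}=\int_{-k_F}^{k_F}\theta(2\Lambda_1-2k)\,d\theta(2k-2\Lambda_2)+\sum_\pm\theta(2\Lambda_1\mp2k_F)\,\phi_{2\pm}(k_F).
$$

Extended to the whole line, this integral equals $2\pi\theta(\Lambda_1-\Lambda_2)$, because the widths of Lorentzians add under convolution. For fermionic impurities that is $2\pi\psi_{12}$. We subtract it and integrate the two tails by parts. The boundary terms cancel and leave $2\pi(G_{12}-\psi_{12})=J_{12}^+-J_{12}^-$. Equation (20) therefore reduces to

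$$
f_F(p_1,p_2)=\frac1{2\pi}\sum_\pm\big[(v_F\mp u_1)J_{12}^\pm+(v_F\mp u_2)J_{21}^\pm\big].\tag{26}
$$

All four terms are positive if the polarons are slower than $v_F$. For $c>0$ this is immediate from Eq. (18), which makes $u$ a weighted average of $2k$ over the Fermi sea. For $c<0$, differentiating Eq. (17) and integrating by parts gives

$$
\begin{aligned}(v_F-u)\,p_\Lambda&=4(k_F-\Lambda)-\frac1\pi\int(k_F-k)\,d\theta(2k-2\Lambda)\\&=2(k_F-p)+\frac{2k_F}{\pi}\phi_-(k_F).\end{aligned}
$$

The right side is positive for $p<k_F$, and $p_\Lambda>1$. Thus $u<v_F$, and reflection gives $u>-v_F$.

This proves that **$f_F(p_1,p_2)>0$ for every non-zero coupling, attractive or repulsive, and all $|p_1|,|p_2|<k_F$.**

Three limits check Eq. (26). For $c\to0$ we have $\Lambda\to p$, $u\to2p$, and $\phi_\pm\to|c|/(k\mp p)$, so that

$$
f_F\to\frac{c^2}{\pi(p_1-p_2)}\ln\frac{(k_F+p_1)(k_F-p_2)}{(k_F-p_1)(k_F+p_2)} .\tag{27}
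$$

This is Eq. (2) with the 1D Lindhard function. At zero momentum, $f_F=(8k_F/\pi)\arctan^2(c/2k_F)$, which equals $(\Delta N)^2/\mathcal N$ for McGuire's polaron. For $c\to+\infty$, $f_F\to2\pi k_F(1+p_1p_2/k_F^2)$, in agreement with Ref. [10].

Our result differs from Ref. [10] at finite coupling. Equation (31) of that preprint is linear in $c$ and negative for $p_1p_2>0$. A linear term is impossible, since the first order energy $gnN_a$ is additive. One source of the difference is that the boundary terms of $G_{12}$ are absent from Eq. (21) of that work.

## VI. Boson-mediated interactions in 1D

The Lieb-Liniger gas lets us follow the interaction from a weakly interacting medium to a strongly correlated one.

### A. Repulsion at nearby momenta

By Eq. (22), the forward interaction is non-negative if the polaron is subsonic. We now prove that it always is.

Consider the dressing on a general interval $[A,B]$. Let $R=T+T^2+\dots$, which has a positive symmetric kernel. Put $r=R(A,B)$ and $\xi=Z(A)=Z(B)$. Differentiating the equation for $F^{\rm dr}$ gives

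$$
\begin{aligned}\partial_BF^{\rm dr}(k)&=R(k,B)F^{\rm dr}(B),\\\partial_kF^{\rm dr}(k)&=(F')^{\rm dr}(k)-R(k,B)F^{\rm dr}(B)+R(k,A)F^{\rm dr}(A).\end{aligned}\tag{28}
$$

For $F=1$ these imply $d\xi/dB=r\xi$ and $Z'=\xi[R(k,A)-R(k,B)]$. The latter gives $\int_A^BZF'dk=\xi[F^{\rm dr}(B)-F^{\rm dr}(A)]$ by partial integration. Therefore

$$
\frac{d}{dB}\frac{F^{\rm dr}(B)}{\xi}=\frac1\xi\Big[F'(B)+\int_A^BYF'\,dk\Big],\qquad Y(k)=R(k,B)-\frac r\xi Z(k).
$$

The function $D_F(k)=Z(k)F^{\rm dr}(B)/\xi-F^{\rm dr}(k)$ vanishes when $B=k$. By Eq. (28), its derivative with respect to $B$ is $Z(k)$ times the derivative just computed. Hence

$$
D_F(k)=\int_k^Bdy\,\frac{Z_y(k)}{\xi_y}\Big[F'(y)+\int_A^yY_y(x)F'(x)\,dx\Big],\tag{29}
$$

where the subscript $y$ refers to the interval $[A,y]$.

First choose $F(k)=-T(k-A)$, which increases for $k\ge A$. Then $F^{\rm dr}(k)=-R(k,A)$, and reflection symmetry gives $D_F(k)=Y_B(A+B-k)$. Equation (29) is now a Volterra equation for $Y$ with a non-negative source and kernel. The quantity $\delta(B)=\max(0,-\min_kY_B)$ consequently satisfies $\delta(B)\le C\int_A^B\delta(y)\,dy$ on any bounded range of $B$. Gronwall's inequality gives $\delta=0$, so $Y\ge0$.

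Next choose $F=2k$ and $[A,B]=[-Q,Q]$. Equation (29) gives $v_sZ(k)-(2k)^{\rm dr}>0$ for $k<Q$. Since $(2k)^{\rm dr}$ is odd and $Z$ is even, Eq. (18) yields $|u|<v_s$.

Finally, $p_\Lambda<0$ in this medium, so Eq. (23) gives

$$
\nu_++\nu_->0 .\tag{30}
$$

The two terms in Eq. (22) cannot both vanish, and $f(p,p)>0$ for every momentum and coupling.

### B. Attraction at opposite momenta

For this medium, Eq. (2) with the Bogoliubov response gives $f_F=2c^2n/(cn-p_1p_2)$. This is positive whenever the momenta have opposite signs. The exact interaction behaves differently.

Let $p_1\to\pi n$ and $p_2\to-\pi n$, which means $\Lambda_1\to0^+$ and $\Lambda_2\to0^-$. Both velocities vanish by Eq. (18), and reflection gives $\nu_{2\pm}=\nu_{1\mp}$. Equation (20) reduces to $f=4\pi v_s\nu_{1+}\nu_{1-}$.

To find the sign, set $U=S_1+1/2$, so that $\nu_{1-}=U(-Q)$. We have $\vartheta_1=\pi+\theta(2k)$ and $T1=[\theta(k+Q)-\theta(k-Q)]/2\pi$. Equation (16) becomes

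$$
(1-T)U=\frac{\theta(k-Q)-\theta(2k)}{2\pi}.\tag{31}
$$

The right side vanishes at $k=-Q$ and is negative for $k>-Q$, because $k-Q<2k$ there. Since $R>0$, it follows that $\nu_{1-}<0$. Equation (30) then forces $\nu_{1+}>0$, and we conclude that

$$
f_F(\pi n,-\pi n)<0\qquad\text{for every }0<c<\infty .\tag{32}
$$

By continuity, **identical fermionic polarons attract on an open set of momenta at every coupling.** They have no direct interaction, so the attraction is entirely mediated. For $c\gg n$, one iteration of Eq. (31) gives $\nu_{1-}\simeq-2n^2/c^2$ and $f_F\simeq-16\pi^2n^3/c^2$.

Equation (24) shows the mechanism, since it allows us to write

$$
f_F(\pi n,-\pi n)=g_p^2\,\frac{\partial n}{\partial\mu}-\frac{b^2}{mn},\qquad b=\pi n .\tag{33}
$$

The first term is the cost of compressing the medium. The second is the kinetic energy saved when two opposite backflows cancel. Equation (32) states that the saving is always the larger of the two.

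## VII. Bosonic versus fermionic impurities

The statistics of the impurities enters Eq. (20) only through $\psi$. For $c>0$ and in either medium,

$$
f_B-f_F=2(u_1-u_2)\arctan\frac{c}{\Lambda_1-\Lambda_2}.\tag{34}
$$

This replaces the sign reversal of Eq. (2) in the integrable mixtures.

In the Fermi medium at weak coupling, $u=2p+O(c^2)$ and $\Lambda=p+(c/2\pi)\ln[(k_F+p)/(k_F-p)]+O(c^2)$. Equations (27) and (34) then give $f_B=2g-f_F+O(g^3)$. This is Eq. (2) plus the Hartree-Fock energy of the direct boson-boson coupling that integrability requires.

The expansion holds only for $|p_1-p_2|\gg c$. At any fixed coupling, the right side of Eq. (34) vanishes as $p_2\to p_1$. Bosonic and fermionic polarons thus have the same repulsive forward interaction, and the forward and weak coupling limits do not commute.

## VIII. Conclusions and outlook

We have extended the second order theory of the quasiparticle interaction to moving polarons at arbitrary coupling. Within Landau theory, the forward interaction of fermionic polarons in 3D follows from the dispersion of one polaron, for any mass ratio. In the integrable 1D mixtures we obtained the interaction for all momenta. There the fermionic sign rule is exact throughout the Fermi sea, while in a Bose gas backflow reverses it near opposite zone boundaries.

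The dispersion of a moving Fermi polaron is now being measured [23], which provides the input needed to test Eq. (7). Several questions remain open. Our 3D results do not fix the interaction at large momentum transfer or the remainder $\Gamma$ for bosonic impurities, and they do not by themselves explain the data near resonance [3]. It is also unknown whether the positivity of Eq. (26) survives for unequal masses. Two dimensions, relevant to excitons in semiconductors, requires a separate analysis because repeated exchange remains important in the forward limit.

## References

1. R. Paredes, G. Bruun, and A. Camacho-Guardian, Phys. Rev. A **110**, 030101 (2024).
2. Z. Yu and C. J. Pethick, Phys. Rev. A **85**, 063616 (2012).
3. C. Baroni *et al.*, Nat. Phys. **20**, 68 (2024).
4. C. Mora and F. Chevy, Phys. Rev. Lett. **104**, 230402 (2010).
5. Z. Yu, S. Zöllner, and C. J. Pethick, Phys. Rev. Lett. **105**, 188901 (2010).
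6. S. Giraud and R. Combescot, Phys. Rev. A **85**, 013605 (2012).
7. J. Levinsen, F. M. Marchetti, O. Bleu, and M. M. Parish, SciPost Phys. **21**, 025 (2026).
8. R. Pessoa, S. A. Vitiello, and L. A. Peña Ardila, arXiv:2610.37654.
9. A. Camacho-Guardian and G. M. Bruun, Phys. Rev. X **8**, 031042 (2018).
10. C. Recher and H. Kohler, arXiv:1306.6377.
11. J. Bardeen, G. Baym, and D. Pines, Phys. Rev. **156**, 207 (1967).
12. G. Baym and C. J. Pethick, *Landau Fermi-Liquid Theory* (Wiley, New York, 1991).
13. G. M. Bruun, A. Recati, C. J. Pethick, H. Smith, and S. Stringari, Phys. Rev. Lett. **100**, 240406 (2008).
14. R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).
15. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
16. C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967).
17. C. K. Lai and C. N. Yang, Phys. Rev. A **3**, 393 (1971); A. Imambekov and E. Demler, Ann. Phys. **321**, 2390 (2006); Z.-X. Hu, Q.-L. Zhang, and Y.-Q. Li, J. Phys. A **39**, 351 (2006).
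18. Y.-Q. Li, S.-J. Gu, Z.-J. Ying, and U. Eckern, Europhys. Lett. **61**, 368 (2003).
19. X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).
20. J. B. McGuire, J. Math. Phys. **6**, 432 (1965); **7**, 123 (1966).
21. J. M. P. Carmelo and P. D. Sacramento, Phys. Rep. **749**, 1 (2018).
22. A. Imambekov and L. I. Glazman, Phys. Rev. Lett. **102**, 126405 (2009); A. Kamenev and L. I. Glazman, Phys. Rev. A **80**, 011603 (2009); A. S. Campbell and D. M. Gangardt, arXiv:1701.00810.
23. J. Hennebichler *et al.*, arXiv:2606.21567.
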